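\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=1.2in]{geometry}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Inf}{\operatorname{Inf}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sh}{\mathsf{sh}}
\newcommand{\bz}{\mathsf{bz}}
\newcommand{\pf}[1]{\par\medskip\noindent\underline{\textsc{#1}}.\ }
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Excluded tournaments, juntas, and the optimal exponent of social indeterminacy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We study neutral voting rules that compare alternatives in pairs.
Such a rule is $m$-indeterminate if every tournament on $m$ alternatives is its outcome for some profile of linear orders.
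We prove that a rule which is not $m$-indeterminate is $\eps$-close to a rule that consults only $O(m\log(m/\eps))$ voters.
Monotonicity is not required.
We also show that a rule is $m$-indeterminate if all Banzhaf indices are below $c/m$, or if it is monotone and all Shapley--Shubik indices are below $c/(m\log m)$.
Both bounds are optimal up to a factor $O(\log^2 m)$.
This answers a question of Kalai and Lifshitz, who asked whether their bound $e^{-C\sqrt m\log m}$ on the Shapley--Shubik indices is sharp: the correct threshold is $m^{-1+o(1)}$.
\end{abstract}

\section{Introduction}\label{SECT:intro}

Pairwise voting can turn rational individual preferences into an arbitrary social preference: see, e.g., \citet{McGarvey1953}, \citet{Stearns1959}, \citet{ErdosMoser1964}, \citet{Alon2002}.
Every tournament on $m$ alternatives is the majority relation of some electorate, and the number of voters needed in the worst case has order $m/\log m$.
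For a general non-dictatorial rule, the theorem of \citet{Arrow1950} only tells us that some cycle occurs.
Here we show that a neutral rule can exclude a tournament on $m$ alternatives only by giving almost all the power to $O(m\log m)$ voters.

The benchmark is the \textsl{social indeterminacy} theorem of \citet{Kalai2004}.
It states that a neutral and monotone rule generates all tournaments on $m$ alternatives, provided that the Shapley--Shubik index of each voter is small enough in terms of $m$.
\citet[Section~1.7]{KalaiLifshitz2025} show that indices at most $e^{-C\sqrt m\log m}$ suffice, and leave the sharpness of this bound as an open question.
To our knowledge, no better bound has appeared.
For majority rule, on the other hand, indices of order $(\log m)/m$ are already small enough.

These general results are proved by drawing the voters independently from a distribution that slightly favors the desired tournament.
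We proceed in the opposite way, and arrange for every contest to be decided by a single voter.
The next example shows how.

\begin{example}\label{EX:five} \textit{(One pivot for each alternative)}
Five voters compare the alternatives $a,b,c,d$ by majority.
We want to obtain the cycle $a\to b\to c\to a$, together with $d\to a$, $b\to d$, and $c\to d$.
Consider the following utilities:
\[
\begin{array}{c|rrrrr}
\text{voter} & 1&2&3&4&5\\ \hline
a& 0& 4& 4&-4&-4\\
b&-3& 0& 3& 3&-3\\
c& 2&-2& 0&-2& 2\\
d& 1&-1&-1& 1& 1
\end{array}
\]
When $a$ meets any other alternative, voters $2$ and $3$ support $a$, whereas voters $4$ and $5$ oppose it.
Thus voter $1$ settles all three contests of $a$, according to the signs in the first column.
Likewise, voter $2$ settles the contests of $b$ against $c$ and $d$, and voter $3$ settles that of $c$ against $d$.
The signs below the zeros record the tournament, and the remaining signs make each zero pivotal in its row.
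\end{example}

This construction uses very little about majority.
All it needs is that, after the earlier pivots have cast prescribed votes, some new voter can still be pivotal.
The resulting approach differs from the earlier one in three respects.
\begin{description}
\item[\rm (1)] It does not rely on sharp thresholds. This is what removes the exponential dependence on $\sqrt m$.
\item[\rm (2)] It does not rely on monotonicity, which we assume only in statements about the Shapley--Shubik index.
\item[\rm (3)] It describes the whole distribution of power. Besides one powerful voter, we find a small coalition that holds nearly all the power.
\end{description}

Some notion of power is unavoidable in such results, because a rule may give a say to many voters and still exclude a tournament.

\begin{example}\label{EX:chair} \textit{(A chair who can be overruled)}
A committee has a chair and $k\ge2$ ordinary members.
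In each contest the chair prevails, unless all ordinary members oppose her.
Every member is sometimes pivotal.
Nevertheless, there is a tournament on $400$ alternatives that is never the outcome, whatever $k$ is (see the Appendix).
\end{example}

In Example~\ref{EX:chair} the ordinary members matter very rarely.
We prove that something similar happens for every neutral rule that excludes a tournament on $m$ alternatives.
The probability that its $k$-th most powerful voter is pivotal decays exponentially in $k/m$, and the rule is $\eps$-close to a junta of $O(m\log(m/\eps))$ voters (\textit{Theorem~\ref{THM:junta}}).
If the rule is monotone, then $O(m\log m)$ voters hold $99\%$ of the Shapley--Shubik power (\textit{Theorem~\ref{THM:power}}).

This brings us back to the question of Kalai and Lifshitz: \textit{How small must individual power be in order to guarantee indeterminacy?}
We place the threshold between $c/(m\log m)$ and $C(\log m)/m$ for the Shapley--Shubik index, and between $c/m$ and $C(\log^2m)/m$ for the Banzhaf index (\textit{Theorem~\ref{THM:thresholds}}).
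In both cases the exponent is $-1$ (\textit{Corollary~\ref{COR:exponent}}).

\smallskip
Section~\ref{SECT:prelim} fixes the terminology.
Section~\ref{SECT:pivots} develops the construction of Example~\ref{EX:five} and derives the junta theorem.
Section~\ref{SECT:power} deals with the two power indices, and Section~\ref{SECT:final} lists what remains open.
Short arguments follow their statements; the longer ones are collected in the Appendix.

\section{Rules, pivots, and power}\label{SECT:prelim}

Let $N=\{1,\dots,n\}$ be a set of \textsl{voters}; its subsets are \textsl{coalitions}.
A \textsl{vote} is a vector $x\in\{0,1\}^N$, and $\bar x$ is the vote obtained from $x$ by reversing all entries.
A \textsl{rule} is a map $f\colon\{0,1\}^N\to\{0,1\}$ with the property
\begin{description}
\item[\rm\textsf{(neutrality)}] $f(\bar x)=1-f(x)$ for all $x$.
\end{description}
A rule is \textsl{monotone} if it also has the property
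\begin{description}
\item[\rm\textsf{(monotonicity)}] $f(x)\le f(y)$ whenever $x_i\le y_i$ for all $i$.
\end{description}
Monotone rules are also known as strong simple games.
For such a rule, a coalition \textsl{wins} if $f$ takes the value $1$ at its indicator vector.
Exactly one of two complementary coalitions wins, and two disjoint coalitions cannot both win.

A \textsl{tournament} on a finite set $X$ of alternatives is a complete and asymmetric relation $\to$ on $X$.
A \textsl{profile} is a list $(\succ_i)_{i\in N}$ of linear orders on $X$.
For distinct $a,b\in X$, a profile determines the vote $x^{ab}$ in which $x^{ab}_i=1$ if and only if $a\succ_i b$.

\begin{definition}\label{DEF:indeterminate}
The \textsl{outcome} of a rule $f$ at a profile is the tournament given by
\[
a\to b\quad\Longleftrightarrow\quad f(x^{ab})=1.
\]
The rule is \textsl{$m$-indeterminate} if every tournament on $m$ alternatives is its outcome at some profile.\footnote{By neutrality, social ties never occur. Hence tournaments are the only asymmetric relations that a rule can generate.}
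\end{definition}

Throughout, $m\ge3$.
Part (ii) of the next lemma is the counting argument of \citet{Stearns1959}.

\begin{lemma}\label{LEMMA:counting}
\begin{itemize}
\item[\rm(i)] An $m$-indeterminate rule is $m'$-indeterminate for all $m'\le m$.
\item[\rm(ii)] No rule with $n\le (m-1)/(2\log_2m)$ voters is $m$-indeterminate.
\end{itemize}
\end{lemma}

\pf{Proof}
For (i), extend the given tournament to $m$ alternatives, obtain it from a profile, and delete the added alternatives.
For (ii), the number of profiles is $(m!)^n<m^{mn}\le2^{m(m-1)/2}$, and the last term is the number of tournaments.
\qed\medskip

A voter $i$ is \textsl{pivotal} at a vote $x$ if reversing $x_i$ changes the value of $f$.
The two classical measures of power, due to \citet{Banzhaf1965} and \citet{ShapleyShubik1954}, are probabilities of being pivotal.

\begin{definition}\label{DEF:power}
The \textsl{Banzhaf index} $\beta_i(f)$ is the probability that $i$ is pivotal at a uniformly random vote.
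If $f$ is monotone, let the voters join an initially empty coalition in a uniformly random order.
The \textsl{Shapley--Shubik index} $\psi_i(f)$ is the probability that the coalition starts to win when $i$ joins.
\end{definition}

The Shapley--Shubik indices add up to one.
The Banzhaf indices are not normalized, and they make sense for any Boolean function.
We shall quote two facts about them, both needed only for our bounds on the largest Banzhaf index.

\begin{theorem*}[\citealp{KKL1988}]
There is a constant $\kappa>0$ such that every function $g\colon\{0,1\}^s\to\{0,1\}$ with mean $1/2$ has a variable $i$ with $\beta_i(g)\ge\kappa(\ln s)/s$.
\end{theorem*}

\begin{theorem*}[\citealp{BenOrLinial1990}]
There are an integer $s_0\ge2$ and a constant $C_0$ such that, for every $s\ge s_0$, some monotone function $g\colon\{0,1\}^s\to\{0,1\}$ has mean in $[1/4,3/4]$ and satisfies $\beta_i(g)\le C_0(\ln s)/s$ for all $i$.
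\end{theorem*}

The functions in the second statement are the `tribes' functions, padded with dummy variables.
They are not neutral.

\section{Indeterminacy by pivotal voters}\label{SECT:pivots}

In this section we turn Example~\ref{EX:five} into a general construction, and show that it can only fail when the rule is close to a junta.

\subsection{Preliminaries}

A \textsl{partial vote} is a vector $\rho\in\{0,1,*\}^N$, and its \textsl{domain} is $\{i:\rho_i\ne*\}$.
A vote \textsl{extends} $\rho$ if it agrees with $\rho$ on this domain.

\begin{definition}\label{DEF:chain}
Fix a rule $f$.
A voter is \textsl{live} under a partial vote $\rho$ if she is outside the domain of $\rho$, and is pivotal at some vote that extends $\rho$.

A \textsl{challenge} is a map $\pi$ that assigns to each sequence $(i_1,\dots,i_r)$ of $r\ge0$ distinct voters a partial vote with domain $\{i_1,\dots,i_r\}$.
Such a sequence is a \textsl{$\pi$-chain} if $i_b$ is live under $\pi(i_1,\dots,i_{b-1})$ for each $b=1,\dots,r$.
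\end{definition}

Thus we select voters one by one.
Before each selection, an opponent dictates the votes of those already selected, and he may revise all of them from one round to the next.
We must then name a new voter who can still be pivotal.

\begin{lemma}\label{LEMMA:chain}
If every challenge $\pi$ admits a $\pi$-chain of length $m-1$, then $f$ is $m$-indeterminate.
\end{lemma}

\pf{Proof}
Let $\to$ be a tournament on $\{1,\dots,m\}$.
Whenever $i$ is live under $\rho$, fix a vote $y(\rho,i)$ that extends $\rho$ and at which $i$ is pivotal.
Let $s(\rho,i)\in\{0,1\}$ be the unique entry for $i$ that gives $f=1$ when all other voters vote as in $y(\rho,i)$.

We define a challenge $\pi$ by recursion on the length of its argument.
Suppose that $b\le m$ and $(i_1,\dots,i_{b-1})$ is a $\pi$-chain; this only depends on the values of $\pi$ at shorter sequences.
For $a<b$, write $s_a=s(\pi(i_1,\dots,i_{a-1}),i_a)$, and let $\pi(i_1,\dots,i_{b-1})$ give voter $i_a$ the entry
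\begin{equation}\label{EQ:challenge}
1-s_a\ \text{ if } a\to b,\qquad\qquad s_a\ \text{ if } b\to a.
\end{equation}
On all other sequences, define $\pi$ arbitrarily.

Take a $\pi$-chain $(i_1,\dots,i_{m-1})$.
For $b<m$ let $y^b=y(\pi(i_1,\dots,i_{b-1}),i_b)$, and let $y^m$ be any vote that extends $\pi(i_1,\dots,i_{m-1})$.
Give voter $j$ the utilities
\[
u_j(a)=\begin{cases}
0&\text{if } a<m \text{ and } j=i_a,\\
(2y^a_j-1)(m+1-a)&\text{otherwise.}
\end{cases}
\]
The voters in the chain are distinct, so $u_j$ has at most one zero.
Its values therefore have distinct absolute values, and they define a linear order.

Let $a<b$.
If $j\ne i_a$, then $|u_j(a)|>|u_j(b)|$, whence $x^{ab}_j=y^a_j$.
If $j=i_a$, then $u_j(a)=0\ne u_j(b)$, whence $x^{ab}_j=1-y^b_j$.
By \eqref{EQ:challenge}, this last entry equals $s_a$ if and only if $a\to b$.
Thus $f(x^{ab})=1$ if and only if $a\to b$.
\qed\medskip

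A first consequence requires no estimate at all.

\begin{corollary}\label{COR:arrow}
If $f$ is not $m$-indeterminate, then some coalition of at most $m-2$ voters can force either value of $f$, regardless of how the others vote.
In particular, a monotone rule whose winning coalitions all have at least $m-1$ members is $m$-indeterminate.
\end{corollary}

\pf{Proof}
By Lemma~\ref{LEMMA:chain}, there are a challenge $\pi$ and a $\pi$-chain $\sigma$ of length at most $m-2$ that cannot be prolonged.
No voter is live under $\pi(\sigma)$, so $f$ is constant on the votes that extend $\pi(\sigma)$.
By neutrality, the reversed partial vote forces the other value.
\qed

\subsection{Interpretation and earlier work}

For $m=3$, Corollary~\ref{COR:arrow} says that a rule which excludes a cycle is a dictatorship or an inverse dictatorship.
This is the neutral case of the theorems of \citet{Arrow1950} and \citet{Wilson1972}.
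For majority rule, it gives the theorem of \citet{McGarvey1953} on tournaments with a linear number of voters, as in \citet{Stearns1959}.
The idea of obtaining a cycle from two different pivotal voters is due to \citet{Barbera1980}, and is also central in \citet{Mossel2012}.
Lemma~\ref{LEMMA:chain} extends it from cycles to all tournaments.

The argument of \citet{Kalai2004} and \citet{KalaiLifshitz2025} has two ingredients.
First, for any tournament there is a random linear order that agrees with each of its arcs with probability $1/2+\Omega(1/\sqrt m)$ \citep{Alon2002}.
Second, if all Shapley--Shubik indices are at most $t$, then an advantage of order $1/\log(1/t)$ among independent voters is very likely to prevail.
Neither order of magnitude can be improved, and comparing them leads to values of $t$ that are exponentially small in $\sqrt m$.

Other neighboring results start from different hypotheses.
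The quantitative Arrow theorems of \citet{Kalai2002} and \citet{Mossel2012} concern rules under which cycles are unlikely.
\citet{Kalai2010} studies rules under which all outcomes are asymptotically equally likely.
The junta theorem of \citet{Friedgut1998} assumes a bound on the sum of the Banzhaf indices.
Our only hypothesis is that one tournament never occurs.

\subsection{The junta theorem}

Corollary~\ref{COR:arrow} says little about power, since the members of a small winning coalition may all have very small indices.
To build long chains in general, we must avoid selecting such a coalition.
We shall do so by selecting voters at random.

For $q\in(0,1/2]$, let $\rho_q$ be the random partial vote whose entries are independent, and equal $0,1,*$ with probabilities $q,q,1-2q$.
Let $Z_q$ be the random coalition that contains each voter independently with probability $q$.
A family of partial votes is \textsl{hereditary} if it is closed under replacing entries by $*$.

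\begin{lemma}\label{LEMMA:hereditary}
Let $\mathcal H$ be a hereditary family of partial votes, and let $q\in(0,1/2]$.
\begin{itemize}
\item[\rm(i)] $\Pr(\rho_{kq}\in\mathcal H)\le\Pr(\rho_q\in\mathcal H)^k$ for every positive integer $k$ with $kq\le1/2$.
\item[\rm(ii)] $\Pr(\text{all partial votes with domain $Z_q$ belong to $\mathcal H$})\ge\Pr(\rho_q\in\mathcal H)$.
\end{itemize}
\end{lemma}

Part (i) is an analogue of the multiple exposure argument of \citet{BollobasThomason1987}.
Part (ii) is a relative of the shattering lemma of \citet{Sauer1972}, \citet{Shelah1972}, and \citet{Pajor1985}; we prove it by changing one coordinate at a time, in the manner of \citet{McDiarmid1980}.
Its role is to replace the opponent's votes by random ones.

\begin{definition}\label{DEF:survival}
The \textsl{survival probability} $\theta_G(q)$ of a coalition $G$ is the probability that some member of $G$ is live under $\rho_q$.
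\end{definition}

All our estimates on the distribution of power derive from the following bound, which is independent of the size of the electorate.

\begin{theorem}\label{THM:packing}
Let $f$ be a rule that is not $m$-indeterminate, and let $\eta,\gamma\in(0,1/2]$.
If $G_1,\dots,G_L$ are pairwise disjoint coalitions with $\theta_{G_\ell}(\eta)\ge\gamma$ for all $\ell$, then
\[
L\;<\;\frac{40\,m}{\eta}\,\ln\frac1\gamma\,.
\]
\end{theorem}

Two short lemmas make Theorem~\ref{THM:packing} easy to apply.
For a coalition $G$, let $\Inf(G)=\Pr(f(x)\ne f(x'))$, where $x$ is a uniformly random vote, and $x'$ is obtained from $x$ by drawing the entries in $G$ afresh.
Note that $\Inf(\{i\})=\beta_i(f)/2$, and that $\Inf(N)=1/2$ by neutrality.

\begin{lemma}\label{LEMMA:influence}
For all coalitions $G$ and $H$, we have $\Inf(G\cup H)\le\Inf(G)+\Inf(H)$ and $\theta_G(1/4)\ge\Inf(G)/2$.
\end{lemma}

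\pf{Proof}
For the first inequality, redraw the entries in $G$ and then those in $H$, and use the union bound.

For the second, let $x$ be a uniformly random vote, and $F$ an independent uniformly random coalition.
Replacing the entries of $x$ in $F$ by $*$ gives a partial vote distributed as $\rho_{1/4}$.
If no member of $G$ is live under it, then redrawing the entries in $G\cap F$ cannot change $f(x)$.
Hence $\theta_G(1/4)\ge\E\,\Inf(G\cap F)$.
As $G\cap F$ and $G\setminus F$ have the same distribution, the first inequality gives $2\,\E\,\Inf(G\cap F)\ge\Inf(G)$.
\qed

\begin{lemma}\label{LEMMA:grouping}
Let $w$ be a nonnegative subadditive function on coalitions with $w(\varnothing)=0$, and let $\gamma>0$ and $K\ge1$.
Suppose that every family of pairwise disjoint coalitions $G$ with $w(G)\ge\gamma$ has fewer than $K$ members.
Then there is a coalition $J$ with $|J|<K$ and $w(N\setminus J)<3K\gamma$.
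\end{lemma}

\pf{Proof}
The coalition $J=\{i:w(\{i\})\ge\gamma\}$ has fewer than $K$ members.
Put the remaining voters into groups one at a time, closing a group as soon as its value reaches $\gamma$.
A closed group has value less than $2\gamma$, and there are fewer than $K$ of them.
The voters left at the end form a group of value less than $\gamma$.
Thus $w(N\setminus J)<(2K+1)\gamma\le3K\gamma$.
\qed\medskip

We can now state the structural result announced in the Introduction.

\begin{theorem}\label{THM:junta}
Let $f$ be a rule that is not $m$-indeterminate.
\begin{itemize}
\item[\rm(i)] For $1\le k\le n$, the $k$-th largest Banzhaf index of $f$ is less than $4e^{-k/(160m)}$.
\item[\rm(ii)] For every $\eps\in(0,1/2]$, there is a rule $g$ that depends on fewer than
\[
1120\,m\ln(m/\eps)
\]
voters, and differs from $f$ on less than an $\eps$-fraction of all votes.
If $f$ is monotone, then $g$ can be taken monotone.
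\end{itemize}
\end{theorem}

The proofs of Lemma~\ref{LEMMA:hereditary} and of Theorems~\ref{THM:packing} and~\ref{THM:junta} are in the Appendix.
We have not tried to optimize the constants.

Part (i) applies in particular to rules that give all voters the same power.
These include all rules that are invariant under a transitive group of permutations of the voters, and monotone examples exist for every $n\notin\{2,4,8\}$ \citep{DharMittalThomas2026}.
For all such rules, an electorate of order $m\log m$ is large enough.

\begin{corollary}\label{COR:equal}
If all $n$ voters have the same Banzhaf index and $n\ge160\,m\ln(4n)$, then the rule is $m$-indeterminate.
\end{corollary}

\pf{Proof}
By Lemma~\ref{LEMMA:influence}, $\sum_i\beta_i(f)\ge2\Inf(N)=1$.
Hence the common index is at least $1/n\ge4e^{-n/(160m)}$.
Now use Theorem~\ref{THM:junta}(i) with $k=n$.
\qed

\section{Dispersion of power: the thresholds for indeterminacy}\label{SECT:power}

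We now look for the least power that the strongest voter must have if a tournament is to be excluded.

\begin{definition}\label{DEF:thresholds}
The \textsl{Shapley--Shubik threshold} and the \textsl{Banzhaf threshold} are
\begin{align*}
\sh(m)&=\inf\big\{\max_i\psi_i(f): f\text{ is a monotone rule that is not $m$-indeterminate}\big\},\\
\bz(m)&=\inf\big\{\max_i\beta_i(f): f\text{ is a rule that is not $m$-indeterminate}\big\},
\end{align*}
where the number of voters is arbitrary.
\end{definition}

In this notation, \citet{Kalai2004} proves that $\sh(m)>0$, and \citet{KalaiLifshitz2025} prove that $\sh(m)\ge e^{-C\sqrt m\log m}$.

\subsection{Shapley--Shubik vs Banzhaf power}

Closeness to a junta does not by itself give anybody a large Shapley--Shubik index.
For instance, let the majority decide when its margin is at least $n^{2/3}$, and let a judge decide otherwise.
This rule is close to a dictatorship, yet all its Shapley--Shubik indices tend to zero \citep[Section~1.6]{KalaiLifshitz2025}.
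For this reason, part (i) of the next result is derived directly from Theorem~\ref{THM:packing}.

\begin{theorem}\label{THM:power}
Let $f$ be a rule that is not $m$-indeterminate.
\begin{itemize}
\item[\rm(i)] If $f$ is monotone, then for every $\eps\in(0,1/2]$ there is a coalition $J$ such that
\[
|J|<1260\,\frac m\eps\,\ln\frac m\eps\qquad\text{and}\qquad\sum_{i\in J}\psi_i(f)\ge1-\eps.
\]
\item[\rm(ii)] Some voter has Banzhaf index at least $c/m$, where $c>0$ is an absolute constant.
\end{itemize}
\end{theorem}

The dependence on $\eps$ is logarithmic in Theorem~\ref{THM:junta}(ii), but roughly linear in $1/\eps$ in Theorem~\ref{THM:power}(i).
The following examples show that this difference is real, and that the dependence on $m$ is nearly optimal too.

\begin{example}\label{EX:eps}
Consider the rule of Example~\ref{EX:chair}, which is not $m$-indeterminate for any $m\ge400$.
An ordinary member is pivotal exactly when the other $k-1$ all oppose the chair, so her Banzhaf index is $2^{1-k}$.
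A function that ignores her must differ from the rule on at least a $2^{-k}$-fraction of the votes.
Hence, for $\eps=2^{-k-1}$, a junta needs at least $k=\log_2(1/\eps)-1$ members.

In a random order, the chair turns the coalition into a winning one unless she comes first or last.
So each ordinary member has Shapley--Shubik index $2/(k(k+1))$.
For $\eps=1/(k+1)$, a coalition with power at least $1-\eps$ needs at least $k/2=(1/\eps-1)/2$ members.
\end{example}

\begin{example}\label{EX:parity}
Let $m$ be large, and let $n$ be the largest odd integer not exceeding $(m-1)/(2\log_2m)$.
The parity of $n$ votes is a rule, and it is not $m$-indeterminate by Lemma~\ref{LEMMA:counting}(ii).
Any function that ignores a voter differs from it on half of the votes.
Thus, for every $\eps<1/2$, the junta in Theorem~\ref{THM:junta}(ii) may need $\Omega(m/\log m)$ members.
\end{example}

\subsection{Asymptotic behavior of the thresholds}

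Upper bounds on the thresholds come from rules with few voters, all of them weak.
Majority serves this purpose for the Shapley--Shubik index.
For the Banzhaf index we use a neutral variant of the tribes function.

\begin{lemma}\label{LEMMA:tribes}
For all large $n$, there is a monotone rule with at most $n$ voters whose Banzhaf indices are all $O((\log n)/n)$.
\end{lemma}

Together with Theorem~\ref{THM:power}, this locates both thresholds within a factor $O(\log^2m)$.

\begin{theorem}\label{THM:thresholds}
There are absolute constants $c,C>0$ such that, for all $m\ge3$,
\[
\frac1{5040\,m\ln(2m)}\;\le\;\sh(m)\;\le\;\frac{C\ln m}{m}
\qquad\text{and}\qquad
\frac cm\;\le\;\bz(m)\;\le\;\frac{C\ln^2m}{m}\,.
\]
The bounds on $\bz(m)$ remain true if only monotone rules are considered.
\end{theorem}

Taking logarithms, we obtain the exponent.

\begin{corollary}\label{COR:exponent}
As $m\to\infty$, we have $\sh(m)=m^{-1+o(1)}$ and $\bz(m)=m^{-1+o(1)}$.
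\end{corollary}

\section{Final remarks}\label{SECT:final}

Arrow's theorem gives the price of excluding a cycle on three alternatives: one voter must hold all the power.
Our results give the price of excluding any tournament on $m$ alternatives: $O(m\log m)$ voters must hold nearly all of it.
Up to logarithmic factors, no neutral rule can exclude a tournament with less concentration of Shapley--Shubik power than a small committee voting by majority.

We have determined the exponents of $\sh(m)$ and $\bz(m)$, but not their exact orders of magnitude.
The factor $\ln(1/\gamma)$ in Theorem~\ref{THM:packing} is needed in general, as Example~\ref{EX:eps} shows.
However, Lemma~\ref{LEMMA:chain} makes no use of the freedom to order the alternatives, and it is conceivable that this freedom gives $\sh(m)=\Omega(1/m)$.
To reach the order $(\log m)/m$, one would need a different construction, because ours spends one voter on each alternative but the last.

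Neutrality is essential to our argument, since one vote $y^a$ serves for all contests between $a$ and the later alternatives.
We do not know the corresponding thresholds when different pairs are decided by different rules.
Another open direction concerns choices from menus with more than two alternatives, for which \citet{KalaiMossel2015} obtain indeterminacy by means of sharp thresholds.

\section*{Appendix: Main Proofs}

\pf{Proof of Lemma~\ref{LEMMA:hereditary}}
\begin{description}
\item[(i):]
Call $h\colon\{0,1,*\}^n\to[0,\infty)$ \textsl{admissible} if replacing an entry by $*$ never decreases $h$.
We show by induction on $n$ that every admissible $h$ satisfies
\begin{equation}\label{EQ:moment}
\E\big[h(\rho_{kq})^k\big]\le\big(\E\,h(\rho_q)\big)^k.
\end{equation}
Part (i) is the case in which $h$ is the indicator of $\mathcal H$.

Let $n=1$.
If $h(*)=0$, then $h$ vanishes.
Otherwise we may scale so that $h(*)=1$, and then $h(0),h(1)\in[0,1]$.
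Put $d=q(2-h(0)-h(1))\in[0,1]$.
By Bernoulli's inequality,
\[
\E\big[h(\rho_{kq})^k\big]\le\E\,h(\rho_{kq})=1-kd\le(1-d)^k=\big(\E\,h(\rho_q)\big)^k.
\]

Let $n>1$.
For $v\in\{0,1,*\}$, let $H(v)$ be the mean of $h$ when the last entry is $v$ and the other entries are distributed as in $\rho_q$.
The function $H$ is admissible.
Given that the last entry of $\rho_{kq}$ is $v$, the inductive hypothesis bounds the mean of $h(\rho_{kq})^k$ by $H(v)^k$.
Averaging over $v$ and applying the case $n=1$ to $H$, we get \eqref{EQ:moment}.

\item[(ii):]
Assign independently to each voter $i$ a set $O_i\subseteq\{0,1,*\}$, using one of two lotteries:
\begin{itemize}
\item[(A)] $\{0\},\ \{1\},\ \{*\}$ with probabilities $q,\ q,\ 1-2q$;
\item[(B)] $\{0,1\},\ \{*\}$ with probabilities $q,\ 1-q$.
\end{itemize}
Let $\mathcal E$ be the event $O_1\times\dots\times O_n\subseteq\mathcal H$.
Its probability is the right side of (ii) if all voters use (A), and the left side if all use (B).
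It is therefore enough to show that moving one voter $i$ from (A) to (B) does not decrease $\Pr(\mathcal E)$.

Fix the sets $O_j$ for $j\ne i$.
For $v\in\{0,1,*\}$, let $e_v=1$ if $\mathcal E$ holds with $O_i=\{v\}$, and $e_v=0$ otherwise.
Since $\mathcal H$ is hereditary, $e_*\ge\max(e_0,e_1)$.
The conditional probability of $\mathcal E$ is $q(e_0+e_1)+(1-2q)e_*$ under (A), and $q\min(e_0,e_1)+(1-q)e_*$ under (B).
The latter exceeds the former by $q\,(e_*-\max(e_0,e_1))\ge0$. \qed
\end{description}

\pf{Proof of Theorem~\ref{THM:packing}}
Suppose that $L\ge40\,m\,\eta^{-1}\ln(1/\gamma)$.
We show that every challenge admits a chain of length $m-1$, which by Lemma~\ref{LEMMA:chain} contradicts the hypothesis on $f$.
There are three steps.

\begin{description}
\item[Step 1:] \textit{Each $G_\ell$ is likely to survive a sparser partial vote.}

Let $\mathcal H_\ell$ be the family of partial votes under which some member of $G_\ell$ is live.
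A live voter remains live when entries are replaced by $*$, so $\mathcal H_\ell$ is hereditary.
Set
\[
k=\left\lceil\frac{\ln(1/\gamma)}{\ln(4/3)}\right\rceil\qquad\text{and}\qquad q=\frac\eta k\,.
\]
Since $\gamma\le1/2$, we have $k\le\big(\frac1{\ln(4/3)}+\frac1{\ln2}\big)\ln(1/\gamma)<5\ln(1/\gamma)$, and so
\begin{equation}\label{EQ:qL}
qL\ge8m.
\end{equation}
By Lemma~\ref{LEMMA:hereditary}(i), $\Pr(\rho_q\in\mathcal H_\ell)\ge\gamma^{1/k}\ge3/4$ for each $\ell$.

\item[Step 2:] \textit{A random coalition is likely to leave many voters live, however it votes.}

Say that a coalition $Z$ \textsl{spares} $G_\ell$ if all partial votes with domain $Z$ belong to $\mathcal H_\ell$.
Call $Z$ \textsl{safe} if it spares at least $L/2$ of the coalitions $G_\ell$.
By Step~1 and Lemma~\ref{LEMMA:hereditary}(ii), the expected number of coalitions not spared by $Z_q$ is at most $L/4$.
Markov's inequality gives
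\begin{equation}\label{EQ:safe}
\Pr(Z_q\text{ is safe})\ge1/2.
\end{equation}
Suppose that the domain of a partial vote $\rho$ is contained in a safe coalition $Z$.
Complete $\rho$ arbitrarily to a partial vote with domain $Z$.
By heredity, $\rho\in\mathcal H_\ell$ whenever $Z$ spares $G_\ell$.
As the coalitions $G_\ell$ are disjoint, at least $L/2$ voters are live under $\rho$.

\item[Step 3:] \textit{A long chain can be grown inside a random coalition.}

Fix a challenge $\pi$.
Define $p\in(0,1)$ by $1-(1-p)^{2m}=q$, so that $p\ge q/(2m)$.
Let $B_1,\dots,B_{2m}$ be independent copies of $Z_p$.
Their union $Z$ is distributed as $Z_q$.

Start with the empty chain, and perform trials $t=1,\dots,2m$.
If $\sigma$ is the current chain, let $\Lambda_t$ be the set of voters who are live under $\pi(\sigma)$.
If $B_t$ meets $\Lambda_t$, append the least element of $B_t\cap\Lambda_t$ to $\sigma$; otherwise, leave $\sigma$ unchanged.
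At all times $\sigma$ is a $\pi$-chain whose terms lie in $Z$.

Call trial $t$ a \textsl{miss} if $|\Lambda_t|\ge L/2$ and $B_t\cap\Lambda_t=\varnothing$.
The set $\Lambda_t$ is determined by $B_1,\dots,B_{t-1}$, and hence is independent of $B_t$.
By \eqref{EQ:qL}, trial $t$ is a miss with probability at most
\[
(1-p)^{L/2}\le e^{-qL/(4m)}\le e^{-2}.
\]
By Markov's inequality, the probability of $m$ or more misses is at most $2e^{-2}<1/2$.
In view of \eqref{EQ:safe}, there is a realization in which $Z$ is safe and there are fewer than $m$ misses.
In this realization, Step~2 gives $|\Lambda_t|\ge L/2$ for all $t$.
So every trial that is not a miss prolongs the chain, and the final chain has more than $m$ terms.
Its first $m-1$ terms form the required $\pi$-chain. \qed
\end{description}

\pf{Proof of Theorem~\ref{THM:junta}}
\begin{description}
\item[(i):]
Let $\beta$ be the $k$-th largest Banzhaf index; we may assume $\beta>0$.
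By Lemma~\ref{LEMMA:influence}, there are $k$ voters $i$ with $\theta_{\{i\}}(1/4)\ge\beta/4$.
Theorem~\ref{THM:packing}, with $\eta=1/4$ and $\gamma=\beta/4$, gives $k<160\,m\ln(4/\beta)$, which is the claim.

\item[(ii):]
Put $t=m/\eps\ge6$, $\gamma=t^{-7}$, and $K=160\,m\ln(1/\gamma)=1120\,m\ln t$.
By Lemma~\ref{LEMMA:influence} and Theorem~\ref{THM:packing}, the function $w=\Inf/2$ satisfies the hypotheses of Lemma~\ref{LEMMA:grouping}.
We obtain a coalition $J$ with $|J|<K$ and
\[
\Inf(N\setminus J)<6K\gamma=\eps\cdot\frac{6720\ln t}{t^6}<\eps.
\]
The last inequality holds because $(\ln t)/t^6$ is decreasing for $t\ge6$, and $6720\ln6<6^6$.
Since $\Inf(N)=1/2\ge\eps$, the coalition $J$ is nonempty; fix $j\in J$.

Let $h(x)$ be the mean of $f$ over the votes that agree with $x$ on $J$.
Define $g(x)=1$ if $h(x)>1/2$, $g(x)=0$ if $h(x)<1/2$, and $g(x)=x_j$ if $h(x)=1/2$.
Then $g$ depends only on the voters in $J$.
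It is a rule because $h(\bar x)=1-h(x)$.
If $f$ is monotone, then so are $h$ and $g$.
Finally, for a uniformly random vote,
\[
\Pr(f\ne g)=\E\min(h,1-h)\le\E\,[\,2h(1-h)\,]=\Inf(N\setminus J)<\eps,
\]
as required. \qed
\end{description}

\pf{Proof of Theorem~\ref{THM:power}}
\begin{description}
\item[(i):]
Put $t=m/\eps\ge6$, $\gamma=t^{-7}$, $r=\lceil4/\eps\rceil$, and $\eta=1/r$.
Note that $2\eta\le\eps/2$ and $r\le4.5/\eps$.

Following \citet{Owen1972}, generate the random order of Definition~\ref{DEF:power} by independent arrival times $U_j$, uniform in $(0,1]$.
Let $\iota$ be the voter whose arrival makes the coalition win, and let $\tau=U_\iota$.
Thus $\psi_i(f)=\Pr(\iota=i)$.

The $r$ coalitions $S_\ell=\{j:(\ell-1)\eta<U_j\le\ell\eta\}$, for $\ell=1,\dots,r$, are disjoint and identically distributed.
At most one of them wins, so each wins with probability at most $\eta$.
Now $\tau\le\eta$ if and only if $S_1$ wins.
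Similarly, $\tau>1-\eta$ if and only if $N\setminus S_r$ does not win, that is, if and only if $S_r$ wins.
Therefore the additive function
\[
w(G)=\Pr\big(\iota\in G\text{ and }\eta<\tau\le1-\eta\big)
\]
satisfies $w(N)\ge1-2\eta\ge1-\eps/2$, as well as $w(G)\le\sum_{i\in G}\psi_i(f)$.

Let $\rho$ be the partial vote with entries $1$ on $S_1$, $0$ on $S_r$, and $*$ elsewhere.
It is distributed as $\rho_\eta$.
Suppose that $\eta<\tau\le1-\eta$.
Then $\iota$ is outside the domain of $\rho$.
Moreover, the indicator vector of $\{j:U_j\le\tau\}$ extends $\rho$, and $\iota$ is pivotal at it.
So $\iota$ is live under $\rho$.
This proves that
\[
\theta_G(\eta)\ge w(G)\quad\text{for every coalition }G.
\]

Let $K=40\,mr\ln(1/\gamma)\le1260\,t\ln t$.
By Theorem~\ref{THM:packing} and Lemma~\ref{LEMMA:grouping}, there is a coalition $J$ with $|J|<K$ and
\[
w(N\setminus J)<3K\gamma\le\frac3{2t}\cdot\frac{2520\ln t}{t^5}\le\frac3{2t}\le\frac\eps2\,.
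\]
Here we used $t\ge6$, $2520\ln6<6^5$, and $m\ge3$.
Hence $\sum_{i\in J}\psi_i(f)\ge w(J)\ge1-\eps$.

\item[(ii):]
Apply Theorem~\ref{THM:junta}(ii) with $\eps=m^{-2}$.
The resulting rule $g$ has mean $1/2$, and depends on at most $s=\lfloor3360\,m\ln m\rfloor$ voters.
View it as a function of exactly $s$ variables, adding dummy variables if necessary.
Since $s\ge m$, the theorem of \citet{KKL1988} gives a variable $i$ with
\[
\beta_i(g)\ge\frac{\kappa\ln s}{s}\ge\frac{\kappa}{3360\,m}\,.
\]
This variable is not a dummy, so it is a voter.
If $i$ is pivotal at $x$ for $g$ but not for $f$, then $f$ and $g$ differ at $x$ or at the vote obtained by reversing $x_i$.
Hence $\beta_i(f)\ge\beta_i(g)-2m^{-2}$.
It follows that $\beta_i(f)\ge\kappa/(6720\,m)$ whenever $m\ge m_0$, for a suitable absolute constant $m_0$.

If $m<m_0$, then $f$ is not $m_0$-indeterminate by Lemma~\ref{LEMMA:counting}(i), so some index is at least $\kappa/(6720\,m_0)$.
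Thus $c=\kappa/(6720\,m_0)$ works for all $m$. \qed
\end{description}

\pf{Proof of Example~\ref{EX:chair}}
Fix a profile on $400$ alternatives.
Write $a\rhd b$ if all ordinary members prefer $a$ to $b$, and the chair prefers $b$ to $a$.
Being an intersection of linear orders, $\rhd$ is a strict partial order.
The outcome reverses the chair's ranking on the $\rhd$-comparable pairs, and follows it on all other pairs.

A partial order on $400$ elements has $20$ elements that are pairwise comparable or pairwise incomparable.
Indeed, if its height is less than $20$, then it is a union of at most $19$ antichains.
In either case, the outcome is transitive on these $20$ alternatives.
However, as in \citet{ErdosMoser1964}, the probability that a uniformly random tournament on $400$ alternatives is transitive on some $20$ of them is at most $400^{20}\,2^{-190}<1$.
A tournament with no such subset is never the outcome.
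\qed

\pf{Proof of Lemma~\ref{LEMMA:tribes}}
Let $s_0$ and $C_0$ be as in the theorem of \citet{BenOrLinial1990}, and let $n\ge4s_0$.
Put $n_j=\lfloor\frac n4(\frac34)^j\rfloor$ for $j\ge0$, and let $h$ be the least index with $n_h<s_0$.
Form disjoint committees of sizes $n_0,\dots,n_{h-1}$, and add one further voter.
Since $\sum_{j<h}n_j<n$, there are at most $n$ voters in all.

Let $g_j$ be the function of $n_j$ variables given by that theorem.
If committee $j$ casts the vote $z$, set $d_j=g_j(z)-g_j(\bar z)$.
Set $d_h=1$ if the last voter votes $1$, and $d_h=-1$ otherwise.
Let $f=1$ if the first nonzero term of $d_0,\dots,d_h$ is positive, and $f=0$ otherwise.
Each $d_j$ is nondecreasing in the votes, and changes sign when they are all reversed.
So $f$ is a monotone rule.

Take a uniformly random vote, and let $j<h$.
The events $g_j(z)=1$ and $g_j(\bar z)=0$ are increasing, hence nonnegatively correlated \citep{Harris1960}.
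Their probabilities are $\alpha$ and $1-\alpha$ for some $\alpha\in[1/4,3/4]$.
It follows that $\Pr(d_j=1)=\Pr(d_j=-1)\ge3/16$, and so $\Pr(d_j=0)\le5/8$.

A member of committee $j$ is pivotal for $f$ only if $d_0=\dots=d_{j-1}=0$ and she is pivotal for $g_j$ at $z$ or at $\bar z$.
As the committees vote independently and $n_j\ge\frac n8(\frac34)^j$, her Banzhaf index is at most
\[
\Big(\frac58\Big)^j\,\frac{2C_0\ln n_j}{n_j}\;\le\;\frac{16\,C_0\ln n}{n}\,.
\]
The index of the last voter is at most $(5/8)^h\le(3/4)^h<4s_0/n$.
\qed

\pf{Proof of Theorem~\ref{THM:thresholds}}
\begin{description}
\item[(Lower bounds)]
Let $f$ be a monotone rule that is not $m$-indeterminate.
By Theorem~\ref{THM:power}(i) with $\eps=1/2$, fewer than $2520\,m\ln(2m)$ voters hold at least half of the Shapley--Shubik power.
One of them has index at least $1/(5040\,m\ln(2m))$.
The lower bound on $\bz(m)$ is Theorem~\ref{THM:power}(ii).

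\item[(Upper bounds)]
A dictatorship is not $m$-indeterminate, so both thresholds are at most $1$.
By adjusting $C$, we may thus assume that $m$ is large.
Let $n$ be the largest odd integer not exceeding $(m-1)/(2\log_2m)$.
By Lemma~\ref{LEMMA:counting}(ii), no rule with at most $n$ voters is $m$-indeterminate.
Majority among $n$ voters has all Shapley--Shubik indices equal to $1/n=O((\log m)/m)$.
The monotone rule of Lemma~\ref{LEMMA:tribes} has all Banzhaf indices $O((\log n)/n)=O((\log^2m)/m)$. \qed
\end{description}

\end{document}
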